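\documentclass[aip,apl,amsmath,amssymb,reprint]{revtex4-1}

\begin{document}

\title{Seedless random number generation from vacuum fluctuations with optimal immunity to tampering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how immune a vacuum-fluctuation random number generator can be made to forged electronic noise. The noise may depend on all earlier samples and may be correlated with an eavesdropper's quantum memory. We give a deterministic algorithm that needs no seed and extracts the full Shannon entropy of the digitized vacuum. The error of its whole output, however long, can be brought to within essentially a factor of eight of the least error possible for a single bit. For a converter of unlimited range we find this least error exactly: no processing of any number of samples improves on the least significant bit of one sample. For an $N$-level saturating converter we find it up to a factor polynomial in $N$.
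\end{abstract}
\maketitle

Cryptography needs random numbers (RNs) that an adversary can neither predict nor influence. Homodyne detection of the vacuum field supplies them at high speed \cite{Gabriel,Symul}. The photocurrent, however, also carries electronic noise, and signals injected into the electronics have been used to control the output of such a generator \cite{Smith}. Symul, Assad and Lam \cite{Symul} proposed a regime of {\it high environmental immunity}, in which only the least significant bits (LSBs) of each sample are kept. They evaluated the leakage of each separate bit for Gaussian electronic noise and kept four bits per sample.

Later work bounds a conditional min-entropy and then hashes the data \cite{Haw,Gehring,Bruynsteen}, which requires a seed that is independent of the noise. Known seedless methods need two independent sources and keep a small fraction of the entropy \cite{Li}, or assume memoryless measurements \cite{Foreman,Tikas}, or assume memoryless Gaussian statistics \cite{Ling}. Noise that reacts to earlier samples produces a generalized Santha--Vazirani source \cite{SV,BEG}. When such a source does not allow vanishing error, Beigi {\it et al.} \cite{BBEG} determine the best one-bit error only to within a square. In this letter we obtain the optimal rate and, up to a constant factor, the optimal error at the same time, with one detector, no seed and arbitrary memory in the noise.

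We write the $i$th measured value as $X_{m,i}=X_{v,i}+a_i$. The vacuum terms $X_{v,i}$ are trusted, independent Gaussians of zero mean and variance $\sigma^2$. The offset $a_i$ collects all electronic noise, genuine or forged, and is restricted only by $|a_i|\le A$. An analog to digital converter (ADC) turns $X_{m,i}$ into a symbol $Y_i$, whose distribution at offset $a$ is $p_a$. We treat two ADCs. The {\it linear} ADC rounds $X_m/\delta$ to the nearest integer and reports it, or its $b\ge1$ LSBs. For this ADC we take $A=\infty$. The {\it saturating} ADC has $N\ge3$ levels, with thresholds $t_j=-R+j\delta$ for $j=1,\dots,N-1$ and $\delta=2R/N$. For this ADC, $0<A<\infty$.

The offsets are produced by a circuit that knows our algorithm and may be entangled with an outside system $E$. We distinguish two scenarios. {\it Without feedback}, the circuit does not see the samples, and $E$ may hold a record of the offsets. {\it With feedback}, it sees all earlier samples before choosing $a_i$. This also covers crosstalk and detector memory. The circuit cannot send messages to $E$, since it could otherwise transmit the raw data. Showing it the earlier analog values would not help it, because it can simulate $X_{v,i}$ from $a_i$ and $Y_i$.

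Formally, write $y^i=(y_1,\dots,y_i)$. An attack is a family of measures $\tau(da^i|y^{i-1})$ whose values are positive operators on $E$. Integrating out $a_i$ gives $\tau(da^{i-1}|y^{i-2})$, and integrating out all offsets gives the state $\rho_E$. The unnormalized state of $E$ for data $y^n$ is
\begin{equation}
\rho(y^n)=\int\tau(da^n|y^{n-1})\prod_{i=1}^n p_{a_i}(y_i). \label{eq:state}
\end{equation}
Without feedback, $\tau$ does not depend on the $y_i$. An attack is {\it classical} if $E$ is trivial. We take $E$ finite dimensional, and no bound depends on its dimension. Two properties follow directly from Eq.~(\ref{eq:state}).

(a) Given the first few samples, the rest of the run is again an attack of the same scenario. We may therefore count those samples as part of $E$.

(b) For any vector $|\chi\rangle$, the numbers $\langle\chi|\tau|\chi\rangle$, once normalized, form a classical attack of the same scenario.

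The {\it error} of an $m$-bit output $K$ is the composable measure $\frac12\|\rho_{KE}-2^{-m}\openone\otimes\rho_E\|_1$. Each ADC has two figures of merit,
\begin{equation}
C=\inf_{|a|\le A}H(p_a),\qquad
\beta=\inf_{G}\sup\left|P(G=1)-\tfrac12\right| .
\end{equation}
Here $H$ is the Shannon entropy in bits, $G$ runs over all one-bit functions of any finite number of samples, and the supremum is over classical attacks with feedback. We call this supremum the {\it bias} of $G$. Our results are the following.

(i) {\it Full rate at nearly optimal error.} Fix an ADC with at most $2^b$ outputs, $C>0$ and $\beta<10^{-3}$. Fix $\epsilon>8\beta$ and $0<\epsilon_0\le\epsilon$. For all large $n$, a deterministic algorithm with $O(n\log n)$ arithmetic operations turns $n$ samples into
\begin{equation}
m=nC-O(\sqrt n)
\end{equation}
bits. Its error is at most $\epsilon$ with feedback and at most $\epsilon_0$ without. Conversely, every deterministic algorithm with $m\ge1$ has worst-case error at least $\beta$. At any fixed rate above $C$ the worst-case error tends to one, even without feedback.

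(ii) {\it Exact immunity of the linear ADC.} For all $\sigma$ and $\delta$,
\begin{equation}
\beta=\frac2\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}
\exp\left[-\frac{(2k+1)^2\pi^2\sigma^2}{2\delta^2}\right], \label{eq:exact}
\end{equation}
and the LSB of a single sample attains this value.

(iii) {\it Immunity of the saturating ADC.} There are constants $c,c'>0$, depending only on $R/\sigma$ and $A/\sigma$, such that
\begin{equation}
cN^{-2}\left(\frac{RA}{2N\sigma^2}\right)^{N}\le\beta\le
c'N^{4}\left(\frac{RA}{2N\sigma^2}\right)^{N}. \label{eq:sat}
\end{equation}

A hard-wired hash does not achieve (i). Take a saturating ADC with $N=2^b$ and a binary hashing matrix that the circuit knows. Suppose the $b$ columns acting on the last sample are linearly independent, as they are for nearly all large Toeplitz matrices. Then some parity of the output equals the sign bit of $Y_n$ plus a parity of earlier raw bits. The circuit tracks the latter with one bit of memory and chooses $a_n=\pm A$ accordingly. The error is at least $\Phi(A/\sigma)-\frac12$, where $\Phi$ is the standard normal distribution function and $\phi=\Phi'$. This exceeds $0.14$ even when $A$ is 8.5~dB below $\sigma$, the ordinary noise level in Ref.~\onlinecite{Symul}.

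Our algorithm instead works backwards in time. It draws a seed from the {\it last} samples, which the circuit cannot know while it tampers with the earlier ones. This ordering comes from block-source extraction \cite{NZ}, and recycling extracted bits as a seed appears in Ref.~\onlinecite{Shaltiel}. The difficulty is that simply concatenating slightly biased bits gives a seed whose error grows with its length. We avoid this with a walk on an expander graph, a device used in Ref.~\onlinecite{DMOZ} to condense adversarial classical sources. We show that the walk has error proportional to $\beta$, even against a quantum memory.

To prove (i), we first construct the seed. Choose a function of bias $\beta_0\le10^{-3}$ with $8\beta_0<\epsilon$, and let $G$ be the parity of $r$ consecutive copies of it. With feedback, conditioning on everything before the last copy shows that $G$ still has bias at most $\beta_0$. Without feedback the copies are independent given the offsets, so the bias is at most $(2\beta_0)^r/2$. We choose $r$ to make this at most $\epsilon_0/16$. Let $\beta_1\le\beta_0$ denote the bound for the scenario at hand.

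The seed is built from consecutive evaluations of $G$ at the end of the run. By (a), we count all preceding samples as part of $E$. Let $h$ be any event determined before a given evaluation, and let $\rho(h,0)$ and $\rho(h,1)$ be the unnormalized states of $E$ for its two outcomes. Put $\Delta=\rho(h,0)-\rho(h,1)$. Properties (a) and (b), summed over the histories in $h$, give
\begin{equation}
-2\beta_1\rho(h)\le\Delta\le2\beta_1\rho(h).
\end{equation}
Following Ref.~\onlinecite{Renner}, write $\tilde X=\rho_E^{-1/4}X\rho_E^{-1/4}$, with inverses taken on the support, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. The product of the positive operators $2\beta_1\tilde\rho(h)\pm\tilde\Delta$ has nonnegative trace, so $\|\tilde\Delta\|\le2\beta_1\|\tilde\rho(h)\|$. Hence
\begin{equation}
\|\tilde\rho(h,0)\|^2+\|\tilde\rho(h,1)\|^2\le\tfrac12(1+4\beta_1^2)\|\tilde\rho(h)\|^2 .
\end{equation}
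Apply this to 30 successive evaluations with outcomes $s\in\{0,1\}^{30}$, and set $D(h,s)=\tilde\rho(h,s)-2^{-30}\tilde\rho(h)$. Since $\sum_sD(h,s)=0$, we obtain
\begin{equation}
\sum_s\|D(h,s)\|^2\le2^{-30}\gamma^2\|\tilde\rho(h)\|^2, \label{eq:D}
\end{equation}
where $\gamma^2=(1+4\beta_1^2)^{30}-1$, so that $\gamma\le11\beta_1$.

For even $d$, regard a $d$-bit register as a pair $(j,k)$ of integers modulo $2^{d/2}$. The Margulis--Gabber--Galil expander consists of the eight permutations that send $(j,k)$ to $(j\pm2k,k)$, $(j\pm(2k+1),k)$, $(j,k\pm2j)$ and $(j,k\pm(2j+1))$. Their average has norm at most $5\sqrt2/8$ on vectors that sum to zero (Theorem 8.2 of Ref.~\onlinecite{HLW}). In one {\it move}, the 30 bits $s$ select ten of these maps, with product $\pi_s$. The average of the $\pi_s$ contracts zero-sum vectors by $\lambda=(5\sqrt2/8)^{10}<0.292$, and the same holds entrywise for vectors of operators.

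Let $\rho(v)$ be the state of $E$ for register value $v$. A move changes it to
\begin{equation}
\tilde\rho'(v)=2^{-30}\sum_s\tilde\rho(\pi_s^{-1}v)+\sum_sD(\pi_s^{-1}v,s).
\end{equation}
Define $x\ge0$ by $x^2=2^d\sum_v\|\tilde\rho(v)-2^{-d}\tilde\rho_E\|^2$. Because $\|\tilde\rho_E\|=1$, we have $2^d\sum_v\|\tilde\rho(v)\|^2=1+x^2$. We bound the first sum by the contraction, and the second by the Cauchy--Schwarz inequality and Eq.~(\ref{eq:D}). This gives
\begin{equation}
x'\le\lambda x+\gamma\sqrt{1+x^2}\le(\lambda+\gamma)x+\gamma .
\end{equation}
Start from a fixed register value, so that $x\le2^{d/2}$. Since $\lambda+\gamma<0.31$, after $d$ moves we have $x\le2^{-d}+16\beta_1$. H\"older's inequality gives $\|X\|_1\le\|\tilde X\|$, so the error of the register is at most $x/2$. Thus $O(d)$ samples yield a $d$-bit seed with error at most
\begin{equation}
8\beta_1+2^{-d}, \label{eq:seed}
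\end{equation}
relative to $E$ together with all preceding samples.

Next we hash a block of $k$ samples, supposing for the moment that the seed is uniform and independent. Let $M_2=\sup_a\sum_yp_a(y)\log_2^2p_a(y)$, which is finite. Given the past and $a_i$, the variable $I_i=-\log_2p_{a_i}(Y_i)$ is nonnegative, with mean at least $C$ and second moment at most $M_2$. The inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$ bounds the conditional mean of $e^{-\theta I_i}$ by $e^{-\theta C+\theta^2M_2/2}$ for $\theta>0$. Multiplying these bounds and optimizing $\theta$ shows that, except with probability $\xi$,
\begin{equation}
\sum_iI_i\ge H_k:=kC-\sqrt{2kM_2\ln(1/\xi)} .
\end{equation}
Delete the exceptional event from the integral (\ref{eq:state}). This removes a positive operator of trace at most $\xi$, and what remains satisfies $\rho'(y^k)\le2^{-H_k}\rho_E$. For such a subnormalized state, the leftover hash lemma \cite{Renner,TSSR} says that two-universal hashing to $m_k$ bits has error at most $\frac12 2^{(m_k-H_k)/2}$, even given the seed. We use a Toeplitz matrix with
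\begin{equation}
m_k=\lfloor H_k-2\log_2(1/\xi)\rfloor .
\end{equation}
It needs at most $2kb$ seed bits. The seed and the hash value together then have error at most $2\xi$.

We now combine the two steps. Put $\epsilon_1=\frac12\min(\epsilon-8\beta_0,\epsilon_0/2)$, and start a {\it pool} with the seed of length $d=2\lceil\sqrt n\rceil$. When the pool has $L$ bits, take the latest $k=\lfloor L/2b\rfloor$ unused samples, or all of them if fewer remain. Hash them with $\xi=\epsilon_1k/2n$, using the pool as seed, and append the result to the pool. When fewer than $\sqrt n$ unused samples remain, output the pool.

Throughout, we measure the error of the pool relative to $E$ and all unused samples. Replacing the pool by an independent uniform string costs its current error. By (a), the hashing bound then applies to the next block, with the samples before that block counted as part of $E$. Each block therefore adds at most $2\xi$, and these terms sum to at most $\epsilon_1$. With Eq.~(\ref{eq:seed}), the final error is at most $8\beta_1+2\epsilon_1$ for large $n$. This is at most $\epsilon$ with feedback and at most $\epsilon_0$ without.

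Every block has $k\ge\sqrt n/b-1$, so $m_k\ge kC/2$ for large $n$. The block sizes therefore grow geometrically, apart from the last. The loss $kC-m_k$ is $O(\sqrt n\,(k/n)^{1/4}+\log n)$, which sums to $O(\sqrt n)$. The seed and the discarded samples cost another $O(\sqrt n)$. The walk takes $O(d^2)=O(n)$ operations, and the Toeplitz products take $O(n\log n)$ by the fast Fourier transform.

For the converse, the first output bit alone has worst-case error at least $\beta$. If $m\ge n(C+3\nu)$ with $\nu>0$, the circuit holds the offset at a value with $H(p_a)<C+\nu$. By the law of large numbers, the data then lie in a set of size $2^{n(C+2\nu)}$ with probability tending to one, and so the error tends to one. This proves (i).

The lower bounds in (ii) and (iii) use a {\it tilting argument} of Reingold, Vadhan and Wigderson \cite{RVW}, which we adapt to larger alphabets. Suppose there are a distribution $w$ and a number $\kappa<1$ such that every distribution proportional to $w(y)g(y)$, with $1-\kappa\le g\le1+\kappa$, is a mixture of the $p_a$. Then
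\begin{equation}
\beta\ge\kappa/2. \label{eq:tilt}
\end{equation}
To see this, take any function $G$ of $t$ samples. By symmetry, assume that $G=1$ has probability at least $\frac12$ under $w^{\otimes t}$. Reweight $w^{\otimes t}$ by $1+\kappa$ where $G=1$ and by $1-\kappa$ elsewhere, and normalize. Now $P(G=1)\ge(1+\kappa)/2$. The conditional distribution of each sample given the past is proportional to $wg$, where $g$ is an average of the two weights. The circuit can therefore produce it by choosing $a_i$ at random.

For (ii), we show that the Gaussian kernel meets this condition with the largest possible $\kappa$. Let $p(j)=p_0(j)$, so that $p_{k\delta}(j)=p(j-k)$, and let $\hat p(\theta)=\sum_jp(j)e^{ij\theta}$. Put $f(\omega)=\omega^{-1}e^{-\sigma^2\omega^2/2\delta^2}$. For $0<\theta\le\pi$, Poisson summation gives
\begin{align}
\hat p(\theta)=2\sin\frac\theta2\sum_{k\ge0}(-1)^k\big[&f(2\pi k+\theta)\nonumber\\
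&+f(2\pi k+2\pi-\theta)\big].
\end{align}
Both alternating series have strictly decreasing terms. Since $\hat p$ is even and $\hat p(0)=1$, it is positive everywhere. Moreover, $\kappa_*:=\hat p(\pi)$ is twice the right-hand side of Eq.~(\ref{eq:exact}).

The probability that $Y$ is even is the mass that a wrapped Gaussian gives to half of a circle of circumference $2\delta$. A wrapped Gaussian is symmetric and unimodal, so this mass is extremal at $a=0$ and $a=\delta$, where it equals $(1\pm\kappa_*)/2$. The LSB therefore has bias $\kappa_*/2$.

Now let $q_k$ be the Fourier coefficients of $1/\hat p$. They decay exponentially because $\hat p$ is analytic and positive. We claim that their signs alternate. The Gaussian kernel is totally positive: $\det[\phi(x_i-z_j)]>0$ for increasing sequences $x_i$ and $z_j$ \cite{Karlin}. Integrating each row over its bin shows that every minor of the matrix $T=[p(j-k)]$ is nonnegative. The finite sections of $T$ are positive definite, so by Cramer's rule their inverses have a checkerboard sign pattern. As $T$ is bounded and bounded below by $\min\hat p>0$, these inverses converge entrywise to $T^{-1}=[q_{j-k}]$. Hence $(-1)^kq_k\ge0$, and
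\begin{equation}
\sum_kq_k=1,\qquad\sum_k|q_k|=1/\hat p(\pi)=1/\kappa_* .
\end{equation}

Fix $\kappa<\kappa_*$ and take $w(y)\propto e^{-|y|/\Lambda}$. For any $g$ with $1-\kappa\le g\le1+\kappa$, define $\mu=q*(wg)$, so that $\mu*p=wg$. Writing $q_k^\pm$ for the positive and negative parts of $q_k$, we have
\begin{equation}
\frac{\mu(j)}{w(j)}\ge\sum_k\left[(1-\kappa)q_k^+e^{-|k|/\Lambda}-(1+\kappa)q_k^-e^{|k|/\Lambda}\right].
\end{equation}
The right side is independent of $j$ and $g$, and tends to $1-\kappa/\kappa_*>0$ as $\Lambda\to\infty$. For large $\Lambda$, the normalized $\mu$ is thus a probability distribution over the offsets $j\delta$ that produces the required mixture. Equation (\ref{eq:tilt}) gives $\beta\ge\kappa/2$ for every $\kappa<\kappa_*$, which proves (ii).

For (iii), we set $\sigma=1$ and reduce the problem to one about polynomials. For a real function $\psi$ on the $N$ levels, let $F(a)=\langle\psi\rangle_a$ be its mean under $p_a$. Write ${\rm osc}$ for maximum minus minimum, and define
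\begin{equation}
\eta=\min_{{\rm osc}\,\psi=1}\ \mathop{\rm osc}_{|a|\le A}F(a).
\end{equation}
Every level has probability at least $p_{\min}=\delta\phi(R+A)$. We first show that
\begin{equation}
\frac{\eta}{2N}\le\beta\le\frac{12\eta}{p_{\min}}. \label{eq:eta}
\end{equation}

For the left inequality we may assume $\eta>0$. The mixtures of the $p_a$ then form a convex body of dimension $N-1$. Its centroid $w$ lies at least $1/N$ of the width away from each supporting hyperplane \cite{BF}, so
\begin{equation}
\max_a\langle\psi\rangle_a-\langle\psi\rangle_w\ge\frac\eta N\,{\rm osc}\,\psi
\end{equation}
for every $\psi$. By separation, the body contains every distribution within total variation distance $\eta/N$ of $w$. A distribution proportional to $wg$, with $|g-1|\le\kappa\le\frac12$, is within distance $\kappa/[2(1-\kappa)]\le\kappa$ of $w$. Equation (\ref{eq:tilt}) therefore applies with $\kappa=\eta/N$.

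For the right inequality we modify the random-walk extractor of Ref.~\onlinecite{BBEG}. Suppose that $|\psi|\le1$, that $\psi\not\equiv0$, and that $|\langle\psi\rangle_a|\le\theta\langle\psi^2\rangle_a$ for all $|a|\le A$. We show that $\beta\le6\theta$, where that reference obtains $O(\sqrt\theta)$. We may assume $\theta\le1/12$, since $\beta\le\frac12$. Start from $Z_0=0$ and iterate
\begin{equation}
Z_i=Z_{i-1}+\tfrac12(1-Z_{i-1}^2)\,\psi(Y_i),
\end{equation}
which keeps $|Z_i|<1$. Put $W_i=(1-Z_i^2)^{1/2}$. Then $W_i=W_{i-1}\sqrt{u_+u_-}$, with $u_\pm=1\pm(1\mp Z_{i-1})\psi/2$. Since $u_+-u_-=\psi$ and $u_++u_-=2-Z_{i-1}\psi\le3$,
\begin{align}
\sqrt{u_+u_-}&=\frac{u_++u_-}2-\frac{\psi^2}{2(\sqrt{u_+}+\sqrt{u_-})^2}\nonumber\\
&\le1-\tfrac12Z_{i-1}\psi-\tfrac1{12}\psi^2 .
\end{align}
Given the past and $a_i$, the mean of $W_i$ is thus at most $W_{i-1}(1-\langle\psi^2\rangle_{a_i}/24)$. It follows that $\mathbb E W_t\to0$ uniformly over attacks, and that $\sum_i\mathbb E[W_{i-1}\langle\psi^2\rangle_{a_i}]\le24$. Consequently
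\begin{equation}
|\mathbb E Z_t|\le\frac\theta2\sum_i\mathbb E\left[W_{i-1}^2\langle\psi^2\rangle_{a_i}\right]\le12\theta .
\end{equation}
The sign of $Z_t$ differs from $Z_t$ by at most $W_t$, so its bias is at most $6\theta+\frac12\mathbb E W_t$. This gives $\beta\le6\theta$. Now take the $\psi$ that attains $\eta$, and add a constant so that $|F|\le\eta/2$, with $F$ vanishing somewhere. Then $\frac12\le\max|\psi|\le1$, so $\langle\psi^2\rangle_a\ge p_{\min}/4$. We may take $\theta=2\eta/p_{\min}$, which proves Eq.~(\ref{eq:eta}).

It remains to estimate $\eta$. Let $c_j$ be the jump of $\psi$ at $t_j$, so that $\max|c_j|\le{\rm osc}\,\psi\le N\max|c_j|$. Then
\begin{equation}
F'(a)=\sum_jc_j\phi(a-t_j)=\phi(a)e^{t_1a}P(e^{\delta a}),
\end{equation}
where $P(z)=\sum_jc_je^{-t_j^2/2}z^{j-1}$ is an arbitrary real polynomial of degree at most $n_0=N-2$. The argument $z=e^{\delta a}$ ranges over an interval $J$ with center $\cosh\delta A$ and half-length $\ell=\sinh\delta A$. Put $M=\max_J|P|$. We use three classical facts about polynomials on an interval \cite{BE}.

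First, the monic Chebyshev polynomial of $J$ has $M=2(\ell/2)^{n_0}$, and all its zeros lie in $J$. The moduli of its coefficients sum to $|P(-1)|\ge(1+e^{-\delta A})^{n_0}\ge2^{n_0}e^{-RA}$. For this choice, ${\rm osc}\,\psi\ge2^{n_0}e^{-RA}/N$ and ${\rm osc}\,F\le Me^{R^2/2}$. Hence
\begin{equation}
\eta\le2Ne^{R^2/2+RA}(\ell/4)^{n_0}. \label{eq:up}
\end{equation}

Second, for any $P$ and complex $z$, Bernstein's bound gives $|P(z)|\le M(2|\zeta|+1)^{n_0}$, where $\zeta=(z-\cosh\delta A)/\ell$. On the unit circle, $2|\zeta|+1\le4e^{\delta A}/\ell$. By Cauchy's estimate, every coefficient of $P$ has modulus at most $Me^{2RA}(4/\ell)^{n_0}$. If ${\rm osc}\,\psi=1$, some coefficient has modulus at least $e^{-R^2/2}/N$, which bounds $M$ from below.

Third, Markov's inequality gives $|P'|\le n_0^2M/\ell$ on $J$. So $P$ has constant sign and modulus at least $M/2$ on a subinterval of length $\ell/2n_0^2$. The corresponding offsets fill an interval of length at least $Ae^{-RA}/2N^2$, on which $|F'|\ge\phi(A)e^{-RA}M/2$. Together with the bound on $M$, this gives
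\begin{equation}
\eta\ge\frac{A\phi(A)}{4N^3}\,e^{-R^2/2-4RA}(\ell/4)^{n_0}. \label{eq:low}
\end{equation}
Finally, $\delta A=2RA/N$ and $1\le(\ell/\delta A)^{n_0}\le e^{2R^2A^2/3N}$. Equations (\ref{eq:eta}), (\ref{eq:up}) and (\ref{eq:low}) then yield Eq.~(\ref{eq:sat}), which proves (iii).

To see what these results mean for a device, consider a saturating ADC with $\delta\le\sigma$ and $u=(R-\delta-A)/\sigma>0$. Let $f_a$ be the density of $X_m$. By Jensen's inequality, each inner bin contributes at least $-\int f_a\log_2(\delta f_a)$ to $H(p_a)$. The integrand has a fixed sign, so we may keep only the region $|X_m-a|\le u\sigma$. This gives
\begin{equation}
C\ge[2\Phi(u)-1]\log_2\frac{\sqrt{2\pi e}\,\sigma}{\delta}-u\phi(u)\log_2e .
\end{equation}
For fine bins and large $u$, this exceeds the worst-case min-entropy used in Ref.~\onlinecite{Haw} by $0.72$ bit per sample. Even a fresh seed could not give more than $C$.

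As an example, take 12 bits with $R=16\sigma$, and allow forged noise up to $A=7\sigma$. Then $C>9.04$ bits per sample, against a min-entropy of $8.33$. The LSB differs from that of a linear ADC with the same bins with probability at most $2\Phi(-u)<3\times10^{-19}$. It can therefore serve as $G$, and the error of the whole string is below $10^{-17}$ for large $n$. At the 250 Msamples per second of Ref.~\onlinecite{Symul}, the asymptotic rate is 2.26~Gbps, compared with the 1~Gbps reported there for high environmental immunity.

These figures are calculated for ideal thresholds and are not measurements. The algorithm in (i) uses only $C$ and $\beta$, so it also covers imperfect converters when $a$ is taken to include the imperfections. If each threshold may move by up to $\alpha\delta$, the bias of the LSB grows by at most $2\alpha(1+\delta/\sigma)$. In real hardware this term will usually dominate, but it is still multiplied by about eight and not by a factor that grows with $n$. The algorithm must store all $n$ samples before releasing its output, and the errors of successive runs add. We have not considered the high quantum correlation regime of Ref.~\onlinecite{Symul}.

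In conclusion, a vacuum RN generator can reach the Shannon rate with no seed, against adaptive tampering and quantum side information. Without feedback its error can be made arbitrarily small. With feedback the ADC imposes a floor $\beta$ that no deterministic processing removes. We have computed this floor exactly for a linear ADC and up to polynomial factors for a saturating one, and have shown that an arbitrarily long full-rate output can stay within a constant factor of it.

\end{document}
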